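\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
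\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Pointwise oscillation of variational solutions to the total variation flow on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the oscillation at a point of a local solution to the total variation flow on a doubling metric measure space supporting a Poincar\'e inequality. Under an optimal integrability assumption, it equals the approximate jump of the time slice through the point, and it is comparable to both the lower and the upper density of the total variation of that slice. In $\R^N$ with $N\le7$, the density exists at every point and is equal to the oscillation. The proofs rest on a Gaussian estimate for time increments.
\end{abstract}

\section{Introduction}
This paper is concerned with local solutions to the total variation flow (TVF)
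\[
\partial_tu-\Div\left(\frac{Du}{|Du|}\right)=0\quad\text{in}\quad\Omega_T=\Omega\times(0,T).
\]
In $\R^N$ one can interpret the quotient as a bounded vector field, see \cite{ACM}. One can also follow Lichnewsky and Temam \cite{LT} and use variational inequalities, such as
\begin{equation}\label{varineq}
\int_0^T\|Du(t)\|(\Omega)\dd t-\iint_{\Omega_T}u\,\partial_t\varphi\dd\mu\dd t\le\int_0^T\|D(u-\varphi)(t)\|(\Omega)\dd t
\end{equation}
for compactly supported $\varphi$, see B\"ogelein, Duzaar and Marcellini \cite{BDM}. The two approaches are compared in \cite{El,KS}. Inequality \eqref{varineq} is meaningful on a metric measure space $(X,d,\mu)$, where solutions have been constructed by Buffa, Collins and Pacchiano Camacho \cite{BCP} and by G\'orny and Maz\'on \cite{GM}.

Solutions may have jumps, and the basic regularity problem is to recognize the points of continuity. For a fixed $(x_0,t_0)\in\Omega_T$, put
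\begin{equation}\label{Theta}
\Theta(\rho,t)=\frac{\rho\,\|Du(t)\|(B_\rho(x_0))}{\mu(B_\rho(x_0))}
\qquad\text{and}\qquad
\overline\Theta(\rho)=\frac1\rho\int_{t_0-\rho}^{t_0}\Theta(\rho,t)\dd t.
\end{equation}
The criterion of DiBenedetto, Gianazza and Klaus \cite{DGK} states that a locally bounded solution in $\R^N$ is continuous at $(x_0,t_0)$ if and only if $\overline\Theta(\rho)\to0$ as $\rho\to0$. Buffa, Kinnunen and Pacchiano Camacho \cite[Theorem 7.1]{BKP} carried it over to doubling spaces with a Poincar\'e inequality. We know of no later improvement. The criterion is qualitative, it requires information at all small radii and on an interval of times, and its proof controls $u$ only for $t\le t_0$. More is known in two special cases. Stationary solutions are functions of least gradient, and these are continuous outside their jump sets by Hakkarainen, Korte, Lahti and Shanmugalingam \cite{HKLS}. Solutions to the Cauchy or the Neumann problem with bounded data have a bounded time derivative at positive times, by an argument of B\'enilan and Crandall \cite{BC}, see \cite{ACM,HM}. Their slices can therefore be studied by elliptic methods, as in \cite{CCN}. No such bound holds for local solutions in our setting, see Example \ref{ex:log}.

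Our main result, Theorem \ref{main}, replaces the criterion by an identity and a two-sided linear estimate on a single time slice. Let $\omega(x_0,t_0)$ be the essential oscillation of $u$ at $(x_0,t_0)$, taken over full neighbourhoods in space and time. We assume that $u\in L^Q$ near the point, where $Q\ge2$ is a dimension bound for $\mu$. We prove that $\omega(x_0,t_0)$ is exactly the approximate jump of $u(t_0)$ at $x_0$, and that
\begin{equation}\label{intro}
\frac1C\,\omega(x_0,t_0)\le\liminf_{\rho\to0}\Theta(\rho,t_\rho)\le\limsup_{\rho\to0}\Theta(\rho,t_\rho)\le C\omega(x_0,t_0)
\end{equation}
whenever $|t_\rho-t_0|\log(1/\rho)\to0$. The constant depends only on the space. The same bounds follow for $\overline\Theta$, and the case $\omega(x_0,t_0)=0$ contains the criterion of \cite{BKP,DGK}. For continuity it is now enough that $\Theta(\rho_i,t_0)\to0$ along one sequence $\rho_i\to0$. There are no exceptional times. In $\R^N$ with $N\le7$, Theorem \ref{euclid} sharpens \eqref{intro} to
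\[
\lim_{\rho\to0}\frac{\|Du(t_0)\|(B_\rho(x_0))}{\alpha_{N-1}\rho^{N-1}}=\omega(x_0,t_0),
\]
where $\alpha_{N-1}$ is the volume of the unit ball of $\R^{N-1}$. The exponent $Q$, the logarithm in the condition on $t_\rho$ and the bound $N\le7$ are all optimal. We also characterize H\"older continuity at a point, see Corollary \ref{cor}. As noted in \cite[Section 2.1]{DGK}, the earlier criterion gives no information on the modulus of continuity.

Two points in the statement of \cite[Theorem 7.1]{BKP} matter for this comparison. First, its proof uses local boundedness, which is not among its hypotheses. Example \ref{ex:unbounded} shows that some assumption of this kind is needed. Second, for functions with jumps, Lipschitz test functions in \eqref{varineq} do not suffice to imply the criterion, see Remark \ref{rem:test}. We therefore use a localized variational inequality. It holds for the solutions to which the argument of \cite{BKP} applies, and for those of \cite{BCP,El,GM}.

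The proofs in \cite{BKP,DGK} use only De Giorgi type energy estimates. We also use the equation, in order to compare $u$ with a rescaled copy of itself. This idea is due to B\'enilan and Crandall \cite{BC}, but without boundary conditions there is no contraction property to combine it with. We localize the comparison by an exponential weight and obtain a Gaussian tail bound for $u(t)-u(s)$. As a result, $u$ is almost stationary on a ball of radius $\rho$ for times that are small compared with $1/\log(1/\rho)$, whereas the natural time scale is $\rho$. This turns a parabolic De Giorgi lemma into an elliptic estimate on every slice.

Section \ref{sec:prelim} fixes the setting. In Section \ref{sec:tvf} we define variational solutions and show that they have a time derivative. Sections \ref{sec:energy} and \ref{sec:dg} contain the energy estimates and the De Giorgi lemma, and Section \ref{sec:gauss} the Gaussian estimate. The main results are proved in Section \ref{sec:main}, and Section \ref{sec:sharp} gives the examples.

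\section{Preliminaries}\label{sec:prelim}
\subsection{Newtonian spaces}
Throughout, $(X,d)$ is a complete metric space with at least two points, $\Omega\subset X$ is open, and $\mu$ is a Borel measure with $0<\mu(B_{2r}(x))\le C_\mu\mu(B_r(x))<\infty$ for all $x\in X$ and $r>0$. We refer to \cite{BB} for the Newtonian space $N^{1,1}$, the minimal $1$-weak upper gradient $g_f$ and its calculus. We assume the Poincar\'e inequality
\[
\fint_{B_r(x)}|f-f_{B_r(x)}|\dd\mu\le C_Pr\fint_{B_{\tau r}(x)}g\dd\mu
\]
for all balls, all $f\in L^1_\loc(X)$ and all upper gradients $g$ of $f$. Here $\tau\ge1$ and $f_B$ is the mean of $f$ over $B$. We fix any $Q\ge2$ and $C_Q$ such that
\begin{equation}\label{dim}
\mu(B_R(x))\le C_Q(R/r)^Q\mu(B_r(x))\quad\text{for }x\in X\text{ and }0<r\le R.
\end{equation}
Such numbers exist by doubling, and in $\R^N$ we may take $Q=\max\{N,2\}$. A constant is \emph{structural} if it depends only on $C_\mu,C_P,\tau,Q,C_Q$. The letter $C$ denotes structural constants, which may change from line to line.

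\subsection{$BV$ functions}
Following Miranda \cite{Mi}, for an open set $U$ and $f\in L^1_\loc(U)$ we put
\[
\|Df\|(U)=\inf\Big\{\liminf_{i\to\infty}\int_Ug_{f_i}\dd\mu: f_i\in\Lip_\loc(U),\ f_i\to f\text{ in }L^1_\loc(U)\Big\}.
\]
If this is finite for all $U\Subset\Omega$, then $f\in BV_\loc(\Omega)$ and $\|Df\|$ extends to a Radon measure on $\Omega$. By approximation, the Poincar\'e inequality holds with $\|Df\|$ in place of $g\dd\mu$. If $f\in BV(X)$ vanishes outside a ball $B$ of radius $r<\frac14\diam X$, then
\begin{equation}\label{sobolev}
\Big(\fint_B|f|^{\frac Q{Q-1}}\dd\mu\Big)^{\frac{Q-1}Q}\le Cr\frac{\|Df\|(X)}{\mu(B)},
\end{equation}
see \cite[Theorem 4.21]{BB} and \cite[Theorem 2.5]{BKP}.

A \emph{cutoff} is a nonnegative Lipschitz function with compact support in $\Omega$. For a cutoff $\eta$, let
\[
E_\eta(f)=\int\eta\dd\|Df\|=\int_0^\infty\|Df\|(\{\eta>s\})\dd s.
\]
The last expression is defined on $L^1_\loc(\Omega)$ and is lower semicontinuous there. If $f\in BV_\loc(\Omega)\cap L^2_\loc(\Omega)$ and $U\Subset\Omega$ is open, there are $f_i\in\Lip_\loc(U)$ with
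\begin{equation}\label{approx}
f_i\to f\text{ in }L^2_\loc(U)\quad\text{and}\quad\int_U\phi\,g_{f_i}\dd\mu\to\int_U\phi\dd\|Df\|
\end{equation}
for every bounded continuous $\phi$. Indeed, truncation and a diagonal argument give a sequence that works for $\phi=1$, and lower semicontinuity on open subsets of $U$ gives the rest.

The third inequality below is the one behind complete accretivity, see \cite{BC2}.

\begin{lemma}\label{calculus}
Let $f,h\in BV_\loc(\Omega)\cap L^2_\loc(\Omega)$ and $v\in\Lip(X)$. Let $\eta\le1$ be a cutoff supported in an open set $U\Subset\Omega$, and let $p:\R\to\R$ be nondecreasing and $1$-Lipschitz. Then
\begin{gather}
\|D(\eta f)\|(X)\le E_\eta(f)+\int g_\eta|f|\dd\mu,\label{leibniz}\\
\|D((1-\eta)f+\eta v)\|(U)\le\|Df\|(U)-E_\eta(f)+\int(\eta g_v+g_\eta|f-v|)\dd\mu,\label{convex}\\
E_\eta(f-p(f-h))+E_\eta(h+p(f-h))\le E_\eta(f)+E_\eta(h).\label{exchange}
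\end{gather}
\end{lemma}

\begin{proof}
The first two inequalities follow from the Leibniz rules in \cite[Chapter 2]{BB} and \eqref{approx}. For the third, suppose first that $p\in C^1$ and that $f,h$ are locally Lipschitz, and write $a=p'(f-h)\in[0,1]$. The chain rule along $1$-almost every curve gives
\[
g_{f-p(f-h)}\le(1-a)g_f+ag_h\quad\text{and}\quad g_{h+p(f-h)}\le ag_f+(1-a)g_h.
\]
We add these, approximate general $f,h$ as in \eqref{approx}, and then mollify a general $p$. By lower semicontinuity,
\[
\|D(f-p(f-h))\|(V)+\|D(h+p(f-h))\|(V)\le\|Df\|(V)+\|Dh\|(V)
\]
for every open $V\Subset\Omega$. Take $V=\{\eta>s\}$ and integrate in $s$.
\end{proof}

The approximate upper and lower limits of $f$ at $x$ are
\[
f^\vee(x)=\inf\Big\{k:\lim_{r\to0}\frac{\mu(B_r(x)\cap\{f>k\})}{\mu(B_r(x))}=0\Big\}\quad\text{and}\quad f^\wedge(x)=-(-f)^\vee(x).
\]
We write $u\in L^1_\loc(0,T;BV_\loc(\Omega))$ if $u\in L^1_\loc(\Omega_T)$ and $t\mapsto\|Du(t)\|(U)$ is locally integrable for every open $U\Subset\Omega$. Cylinders are denoted by
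\[
Q^-_{\rho,\theta}(x,t)=B_\rho(x)\times(t-\theta\rho,t]\quad\text{and}\quad Q_{\rho,\theta}(x,t)=B_\rho(x)\times(t-\theta\rho,t+\theta\rho),
\]
and $B_\rho$ stands for $B_\rho(x_0)$.

\section{Total variation flow}\label{sec:tvf}
Our definition is what results from \eqref{varineq} when $\varphi$ is a localized multiple of $u-v$, with $v$ independent of time. It does not involve a time derivative of $u$.

\begin{definition}\label{def}
A function $u\in L^2_\loc(\Omega_T)\cap L^1_\loc(0,T;BV_\loc(\Omega))$ is a \emph{variational solution} to the TVF in $\Omega_T$ if, for every cutoff $\eta$ and every $v\in\Lip(X)$,
\begin{equation}\label{evi}
\frac12\ddt\int\eta(u-v)^2\dd\mu+E_\eta(u(t))\le\int\eta g_v\dd\mu+\int g_\eta|u-v|\dd\mu
\end{equation}
in the sense of distributions on $(0,T)$.
\end{definition}

This class is preserved by time translations, by $u\mapsto\pm u+c$, and by multiplying $\mu$ by a constant. Moreover, for $M,R>0$,
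\begin{equation}\label{scaling}
M^{-1}u(x,MRt)\ \text{ is a variational solution with respect to the metric }d/R.
\end{equation}
These operations do not change the structural constants.

The next proposition shows that the usual notions of solution are included. In \eqref{varineq}, the integrals are taken over a relatively compact cylinder containing $\supp\varphi$.

\begin{prop}\label{classes}
A function $u\in L^2_\loc(\Omega_T)\cap L^1_\loc(0,T;BV_\loc(\Omega))$ is a variational solution in each of the following cases.
\begin{itemize}
\item[\rm(i)] We have $\partial_tu\in L^2_\loc(\Omega_T)$, and \eqref{varineq} holds for all compactly supported $\varphi\in L^1(0,T;BV(\Omega))$ with $\varphi,\partial_t\varphi\in L^2(\Omega_T)$.
\item[\rm(ii)] We have $u\in L^1_\loc(0,T;N^{1,1}_\loc(\Omega))$, and \eqref{varineq} holds for all compactly supported Lipschitz $\varphi$.
\item[\rm(iii)] The space is $\R^N$ with a norm $|\cdot|$ and $\mathrm d\mu=\kappa\dd x$, where $\kappa$ and $1/\kappa$ are bounded. There is a vector field $z$ with $|z|\le\kappa$ such that, in distributions, $\kappa\,\partial_tu=\Div z$ and, for every cutoff $\eta$,
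\begin{equation}\label{pairing}
\frac12\ddt\int\eta u^2\dd\mu+E_\eta(u(t))\le-\int u\,z\cdot\nabla\eta\dd x.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Let $\phi(x,t)=\psi(t)\eta(x)$ with $0\le\psi\in C_0^\infty(0,T)$. We may assume that $\phi\le1$. Let $\supp\phi\subset U\times I\Subset\Omega_T$. By \eqref{convex}, in the first two cases it suffices to show that
\begin{equation}\label{tested}
\int_I\|Du\|(U)\dd t-\frac12\iint\partial_t\phi\,(u-v)^2\dd\mu\dd t\le\int_I\|D(u-\phi(u-v))\|(U)\dd t.
\end{equation}
In case (i), take $\varphi=\phi(u-v)$ and integrate by parts in time.

In case (ii), let a subscript $\varepsilon$ denote mollification in time with an even kernel. Any $f\in L^1_\loc(0,T;N^{1,1}_\loc(\Omega))\cap L^2_\loc(\Omega_T)$ can be approximated locally, in both norms, by simple functions of $t$ with values in $\Lip(X)$. This follows by truncation from the density of Lipschitz functions in $N^{1,1}$, see \cite[Chapter 5]{BB}. Hence \eqref{varineq} extends to $\varphi=(\phi f)_\varepsilon$. For $f=u_\varepsilon-v$ we have
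\[
-\iint u\,\partial_t\varphi\dd\mu\dd t=\iint\phi(u_\varepsilon-v)\partial_tu_\varepsilon\dd\mu\dd t=-\frac12\iint\partial_t\phi\,(u_\varepsilon-v)^2\dd\mu\dd t,
\]
and $\varphi\to\phi(u-v)$ in $L^1(I;N^{1,1}(U))$ as $\varepsilon\to0$. This gives \eqref{tested}.

In case (iii), subtract $\ddt\int\eta uv\dd\mu=-\int z\cdot\nabla(\eta v)\dd x$ from \eqref{pairing}. For Lipschitz $f$, the function $g_f$ is the dual norm of $\nabla f$. Thus $|z\cdot\nabla f|\le\kappa g_f$, and \eqref{evi} follows.
\end{proof}

\begin{remark}\label{rem:test}
The solutions of \cite{BCP,GM} fall under (i), and the weak solutions to the TVF in \cite{El} under (iii). In \cite{BKP} the test functions are Lipschitz, and the energy estimate is derived from approximations converging to $u$ in $L^1_\loc(0,T;N^{1,1}_\loc(\Omega))$. This is case (ii), with the sign of the time term as in the introduction of \cite{BKP}.

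The Newtonian regularity in (ii) cannot be dropped. Let $A=\bigcup_{j\ge1}B_{8^{-j}}(2^{-j}e_1)\subset\R^2$ and $u(x,t)=\one_A(x)$. Since $Du$ is singular, $\|D(u-\varphi)\|=\|Du\|+|\nabla\varphi|\dd x$ for Lipschitz $\varphi$, and \eqref{varineq} holds. At $x_0=0$ we have $\overline\Theta(\rho)\to0$, although $u$ is discontinuous there.
\end{remark}

Time regularity follows from the definition. The proof localizes a standard argument for gradient flows of convex functionals, see \cite{Br}. An inequality similar to \eqref{monotone} is known for the Euclidean $p$-Laplace flow \cite{BIV}.

\begin{prop}\label{time}
Let $u$ be a variational solution. Then $\partial_tu\in L^2_\loc(\Omega_T)$, so that $u$ has a representative in $C((0,T);L^2_\loc(\Omega))$. For this representative, $u(t)\in BV_\loc(\Omega)$ for every $t$. If $\zeta$ is a cutoff, then for every $t$ and almost every $s<t$,
\begin{equation}\label{monotone}
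E_{\zeta^2}(u(t))\le E_{\zeta^2}(u(s))+(t-s)\int g_\zeta^2\dd\mu.
\end{equation}
If $\eta$ is a cutoff, then for almost every $t$ and all $v\in BV_\loc(\Omega)\cap L^2_\loc(\Omega)$,
\begin{equation}\label{slice}
\int\eta(u-v)\partial_tu\dd\mu+E_\eta(u(t))\le E_\eta(v)+\int g_\eta|u-v|\dd\mu.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{approx} and Lipschitz extension, \eqref{evi} holds for all $v\in BV_\loc(\Omega)\cap L^2_\loc(\Omega)$ with $E_\eta(v)$ in place of $\int\eta g_v\dd\mu$. Let $s<t$ be Lebesgue points, in the square mean, of $u$ as a map into $L^2(\supp\eta)$. Then for all such $v$,
\begin{equation}\label{integrated}
\frac12\Big[\int\eta(u-v)^2\dd\mu\Big]_s^t+\int_s^t\big(E_\eta(u(r))-E_\eta(v)\big)\dd r\le\int_s^t\!\!\int g_\eta|u-v|\dd\mu\dd r.
\end{equation}
Take $\eta=\zeta^2$, and write $E(t)=E_\eta(u(t))$, $G=\|g_\zeta\|_{L^2}$ and $D(s,h)=\|\zeta(u(s+h)-u(s))\|_{L^2}$. Since $g_\eta\le2\zeta g_\zeta$, the choice $v=u(s)$ gives, for each $h>0$ and almost every $s$,
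\[
\frac12D(s,h)^2+\int_0^h(E(s+r)-E(s))\dd r\le2G\int_0^hD(s,r)\dd r.
\]
Let $0\le\psi\in C_0^\infty(0,T)$ have integral one, and put $F(h)^2=\int\psi(s)D(s,h)^2\dd s$ and $A=-\int\psi'E\dd s$. We have
\[
\int\psi(s)(E(s+r)-E(s))\dd s=\int(\psi(s-r)-\psi(s))E(s)\dd s=Ar+O(r^2).
\]
Integrating against $\psi$, we therefore obtain, as $h\to0$,
\begin{equation}\label{F}
\frac12F(h)^2+\frac12Ah^2\le2G\int_0^hF(r)\dd r+O(h^3).
\end{equation}
The finite quantity $F^*(h)=\sup_{r\le h}F(r)$ thus satisfies $F^*(h)^2\le4GhF^*(h)+O(h^2)$, whence $F(h)=O(h)$. As $\zeta$ and $\psi$ are arbitrary, $\partial_tu\in L^2_\loc(\Omega_T)$.

It follows that $F(h)/h$ converges to a limit $P$. Dividing \eqref{F} by $h^2$ gives $A\le2GP-P^2\le G^2$. Hence $E(t)-G^2t$ is nonincreasing on a set of full measure. Approaching an arbitrary $t$ from the left within this set and using lower semicontinuity, we get \eqref{monotone}. In particular $u(t)\in BV_\loc(\Omega)$.

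Finally, \eqref{integrated} now holds for all $s<t$. It yields \eqref{slice} at each Lebesgue point of $E_\eta(u(\cdot))$ at which $u$ is differentiable in $L^2(\supp\eta)$.
\end{proof}

From now on we use this representative. A bound that holds almost everywhere in a cylinder then holds almost everywhere on each of its time slices.

\section{Energy estimates}\label{sec:energy}
We need one inequality for a single solution and one, of Kato type, for the difference of two solutions.

\begin{prop}\label{energy}
Let $u,u_1,u_2$ be variational solutions, let $w=u_1-u_2$, and let $\eta$ be a cutoff. For almost every $t$, all nondecreasing Lipschitz functions $p$ and all $k\in\R$,
\begin{gather}
\int\eta\,p(u)\partial_tu\dd\mu+E_\eta(p(u))\le\int g_\eta|p(u)|\dd\mu,\label{one}\\
\int_{\{w>k\}}\eta\,\partial_tw\dd\mu\le2\int_{\{w>k\}}g_\eta\dd\mu.\label{kato}
\end{gather}
\end{prop}

\begin{proof}
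By homogeneity we may assume that $\eta\le1$ and that $p$ is $1$-Lipschitz. Take $v=u-p(u)$ in \eqref{slice}. By \eqref{exchange} with $h=0$ we have $E_\eta(u)-E_\eta(v)\ge E_\eta(p(u))$, which proves \eqref{one}.

Next use \eqref{slice} for $u_1$ with $v=u_1-p(w)$ and for $u_2$ with $v=u_2+p(w)$. Adding and applying \eqref{exchange}, we get
\[
\int\eta\,p(w)\partial_tw\dd\mu\le2\int g_\eta|p(w)|\dd\mu.
\]
This is homogeneous in $p$, so we may choose $p(r)=\min\{j(r-k)_+,1\}$ and let $j\to\infty$.
\end{proof}

The following Caccioppoli estimate holds at every time and is linear in the oscillation.

\begin{lemma}\label{cacc}
Let $u$ be a variational solution and $\theta>0$. If $\essosc u\le\theta$ in $B_{2\rho}\times(t-\theta\rho,t)\Subset\Omega_T$, then $\Theta(\rho,t)\le4C_\mu\theta$.
\end{lemma}

\begin{proof}
Let $\zeta=\min\{1,(2-d(\cdot,x_0)/\rho)_+\}$, and let $v$ be the essential infimum of $u$ in the cylinder. By \eqref{integrated},
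\[
\int_{t-\theta\rho}^tE_{\zeta^2}(u(s))\dd s\le\Big(\frac{\theta^2}2+\theta\rho\cdot\frac2\rho\cdot\theta\Big)\mu(B_{2\rho}).
\]
Averaging \eqref{monotone} over $s\in(t-\theta\rho,t)$ gives $\|Du(t)\|(B_\rho)\le(\frac52+1)\theta\mu(B_{2\rho})/\rho$.
\end{proof}

\section{De Giorgi lemma}\label{sec:dg}
The next lemma is a variant of \cite[Lemma 6.1]{DGK} and \cite[Lemma 5.2]{BKP} that does not presuppose boundedness.

\begin{lemma}\label{dg}
There is a structural constant $\nu>0$ with the following property. Let $u$ be a variational solution, $Q^-_{\rho,\theta}(y,t)\Subset\Omega_T$, $\rho<\frac14\diam X$ and $k\in\R$. If
\[
\fint_{t-\theta\rho}^t\fint_{B_\rho(y)}(u-k)_+^Q\dd\mu\dd s\le(\nu\theta)^Q,
\]
then $u\le k+\theta$ almost everywhere in $Q^-_{\rho/2,\theta}(y,t)$.
\end{lemma}

\begin{proof}
By the invariances of Section \ref{sec:tvf}, assume that $\rho=\theta=\mu(B_\rho(y))=1$ and $k=t=0$. For $n\ge0$, let
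\[
\rho_n=\tfrac12+2^{-n-1},\quad k_n=1-2^{-n},\quad B^n=B_{\rho_n}(y),\quad I_n=(-\rho_n,0),\quad Y_n=\int_{I_n}\!\int_{B^n}(u-k_n)_+^Q\dd\mu\dd s.
\]
Let $\eta\le1$ be a cutoff with $\eta=1$ in $B^{n+1}$, $\eta=0$ outside $B^n$ and $g_\eta\le2^{n+2}$. Put $f=(u-k_{n+1})_+$, and apply \eqref{one} with the Lipschitz function $p(r)=\min\{(r-k_{n+1})_+,m\}^{Q-1}$. Its primitive $\Phi(r)=\int_{-\infty}^rp$ satisfies $0\le\Phi(u)\le f^Q/Q$. We multiply by $\min\{1,2^{n+2}(s+\rho_n)\}$, integrate from $-\rho_n$, and use \eqref{leibniz}. The result is
\[
\sup_{I_{n+1}}\int\eta\,\Phi(u)\dd\mu+\int_{I_{n+1}}\|D(\eta\,p(u))\|(X)\dd s\le C2^n\int_{I_n}\!\int_{B^n}(f^Q+f^{Q-1})\dd\mu\dd s\le C4^nY_n,
\]
because $u-k_n\ge2^{-n-1}$ where $f>0$. Apply \eqref{sobolev} and let $m\to\infty$. With $a(s)=\int_{B^{n+1}}f(s)^Q\dd\mu$, we obtain
\[
\sup_{I_{n+1}}a+\int_{I_{n+1}}a^{1-1/Q}\dd s\le C4^nY_n.
\]
Consequently $Y_{n+1}=\int_{I_{n+1}}a\dd s\le(C4^nY_n)^{1+1/Q}$. By \cite[Chapter I, Lemma 4.1]{Di}, this recursion forces $Y_n\to0$ if $Y_0$ is at most a structural constant $\nu^Q$.
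\end{proof}

\begin{corollary}\label{bounded}
A variational solution that belongs to $L^Q$ near $(x_0,t_0)$ is essentially bounded near $(x_0,t_0)$.
\end{corollary}

\begin{proof}
Fix a small $\rho$, and apply Lemma \ref{dg} to $\pm u$ in $Q^-_{\rho,1}(x_0,t_0+\rho/4)$ with $k$ large.
\end{proof}

In $\R^N$, boundedness under the assumption $u\in L^r_\loc$ with $r>N$ is discussed in \cite{DGK}, see also \cite{El}. For a borderline result of this type for the $p$-Laplace flow, see \cite[Remark 1.6]{BDGL}.

\section{Gaussian estimate for time increments}\label{sec:gauss}
In this section $u$ is a variational solution and $M,R>0$ satisfy
\begin{equation}\label{standing}
Q_{R,M}(x_0,t_0)\Subset\Omega_T,\qquad R<\tfrac14\diam X,\qquad\essosc_{Q_{R,M}(x_0,t_0)}u\le M.
\end{equation}
If $u$ is bounded near $(x_0,t_0)$, this is achieved by first fixing $M$ and then taking $R$ small.

\begin{theorem}\label{gauss}
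Assume \eqref{standing}. If $t_0-MR/4\le s<t\le t_0+MR/4$ and $\lambda>0$, then
\[
\mu\big(B_{R/2}\cap\{|u(t)-u(s)|>\lambda\}\big)\le8\exp\Big(-\frac{\lambda^2R}{50M(t-s)}\Big)\mu(B_R).
\]
\end{theorem}

\begin{proof}
By \eqref{scaling} we may assume that $M=R=1$, $t_0=0$ and $0\le u\le1$ in the cylinder. Put
\[
h=t-s,\qquad a=\frac\lambda5,\qquad K=\frac{a^2}h,\qquad\sigma=\frac ha,
\]
so that $K\sigma=a$. The claimed bound is $8e^{-K/2}\mu(B_1)$, and it is trivial if $K<2$. Let $K\ge2$. Then $\sigma=(h/K)^{1/2}\le\frac12$, and $s_0=s-\sigma\ge-\frac34$. For $r$ in a neighbourhood of $[0,\sigma]$, consider the two solutions
\[
u_1(r)=u(s_0+r)\quad\text{and}\quad u_2(r)=\frac{u(s_0+(1+a)r)}{1+a}.
\]
Let $w$ be either $u_1-u_2$ or $u_2-u_1$. Since $s_0+(1+a)\sigma=t$, we have
\begin{equation}\label{ends}
|w(0)|\le a\quad\text{and}\quad|u(t)-u(s)|\le|w(\sigma)|+a\quad\text{in }B_1.
\end{equation}

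The cutoff $\eta=(e^{-Kd(\cdot,x_0)}-e^{-K})_+$ satisfies $g_\eta\le K\eta+Ke^{-K}\one_{B_1}$. We compensate for the first term by a level that increases with time, and set
\[
J(r)=\int\eta\,(w(r)-a-2Kr)_+\dd\mu.
\]
This function is absolutely continuous, and $J(0)=0$. By \eqref{kato}, whose exceptional set of times does not depend on $k$,
\[
J'(r)=\int_{\{w>a+2Kr\}}\eta(\partial_rw-2K)\dd\mu\le2\int_{\{w>a+2Kr\}}(g_\eta-K\eta)\dd\mu\le2Ke^{-K}\mu(B_1)
\]
for almost every $r$. Integrating over $(0,\sigma)$ and adding the results for the two choices of $w$, we find
\[
\int\eta\,(|w(\sigma)|-3a)_+\dd\mu\le4ae^{-K}\mu(B_1).
\]
In $B_{1/2}$ we have $\eta\ge\frac12e^{-K/2}$. Where $|u(t)-u(s)|>5a$, \eqref{ends} gives $|w(\sigma)|-3a>a$. The claim follows.
\end{proof}

By \eqref{dim}, passing to a small ball costs only a logarithm.

\begin{corollary}\label{increments}
Assume \eqref{standing}. If $B_r(y)\subset B_{R/2}$, $r\le R/2$ and $|s-t_0|,|t-t_0|\le MR/4$, then
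\[
\Big(\fint_{B_r(y)}|u(t)-u(s)|^Q\dd\mu\Big)^{1/Q}\le C\Big(\frac{M|t-s|}R\log\frac Rr\Big)^{1/2}.
\]
\end{corollary}

\begin{proof}
Put $b=50M|t-s|/R$ and $\ell=\log(8\mu(B_R)/\mu(B_r(y)))$. Since $B_R\subset B_{2R}(y)$, \eqref{dim} gives $\ell\le C\log(R/r)$. By Theorem \ref{gauss}, for $q>0$ the set where $|u(t)-u(s)|^2>b(\ell+q)$ occupies at most the fraction $e^{-q}$ of $B_r(y)$. Hence the mean of $|u(t)-u(s)|^Q$ is at most $b^{Q/2}\int_0^\infty(\ell+q)^{Q/2}e^{-q}\dd q\le C(b\ell)^{Q/2}$.
\end{proof}

\section{Characterization of continuity}\label{sec:main}
We first show that one time slice controls the supremum of $u$ at all nearby times, earlier or later. The estimate has the form known for elliptic equations, up to the error
\[
\delta(\rho,h)=\frac{M\rho}R\log\frac R\rho+\Big(\frac{Mh}R\log\frac R\rho\Big)^{1/2}.
\]

\begin{prop}\label{elliptic}
Let $u$ be a variational solution satisfying \eqref{standing}, and let $0<\rho\le R/(16\tau)$. If $|s-t_0|,|t-t_0|\le MR/8$ and $k\in\R$, then
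\begin{equation}\label{sup}
\esssup_{B_\rho}\,(u(t)-k)_\pm\le C\fint_{B_{4\rho}}(u(s)-k)_\pm\dd\mu+C\delta(\rho,|t-s|).
\end{equation}
If $0<h\le MR/8$ and $|s-t_0|\le h$, then
\begin{equation}\label{osc}
\essosc_{B_\rho\times(t_0-h,t_0+h)}u\le C\,\Theta(4\tau\rho,s)+C\delta(\rho,h).
\end{equation}
\end{prop}

\begin{proof}
Estimate \eqref{osc} follows from \eqref{sup} with $k=u(s)_{B_{4\rho}}$ and the Poincar\'e inequality. To prove \eqref{sup}, we take the positive sign and normalize $M=R=1$ and $t_0=0$.

Let $B_r(y)\subset B_{1/2}$ with $r\le\frac18$. Write $L=\log(1/r)$ and $m=(\fint_{B_r(y)}(u(s)-k)_+^Q\dd\mu)^{1/Q}$. We claim that
\begin{equation}\label{step}
\esssup_{B_{r/2}(y)}\,(u(t)-k)_+\le C\big(m+\sqrt{|t-s|L}+rL\big).
\end{equation}
Let $C_1$ be the constant of Corollary \ref{increments}, and put
\[
\theta=\frac2\nu\Big(m+C_1\sqrt{|t-s|L}+\frac{C_1^2}{2\nu}rL\Big).
\]
Suppose that $\theta>1$. Since $\essinf_{B_r(y)}u(s)\le k+m$ and the oscillation of $u$ is at most one, we have $u(t)\le k+m+\theta$ in $B_1$, and \eqref{step} holds. Suppose that $\theta\le1$. Every $t'\in[t-\theta r,t]$ satisfies $|t'|\le\frac14$, so Corollary \ref{increments} and Young's inequality give
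\[
\Big(\fint_{B_r(y)}(u(t')-k)_+^Q\dd\mu\Big)^{1/Q}\le m+C_1\sqrt{|t-s|L}+C_1\sqrt{\theta rL}\le\nu\theta.
\]
By Lemma \ref{dg}, $u(t)\le k+\theta$ in $B_{r/2}(y)$. This proves \eqref{step}.

It remains to lower the exponent from $Q$ to one. Let $S(r)=\esssup_{B_r}(u(s)-k)_+$ and $A=\fint_{B_{4\rho}}(u(s)-k)_+\dd\mu$. For $2\rho\le r_1<r_2\le4\rho$, apply \eqref{step} with $t=s$, $r=r_2-r_1$ and $y\in B_{r_1}$. By \eqref{dim},
\[
m\le C\frac\rho r\,S(r_2)^{1-1/Q}A^{1/Q},
\]
and $r\log(1/r)\le2\rho\log(1/\rho)$. Countably many balls $B_{r/2}(y)$ cover $B_{r_1}$. Hence, by Young's inequality,
\[
S(r_1)\le\frac12S(r_2)+C\Big(\frac\rho{r_2-r_1}\Big)^QA+C\rho\log\frac1\rho.
\]
Since $S$ is bounded, the iteration lemma \cite[Lemma 6.1]{Gi2} removes the first term on the right and gives $S(2\rho)\le CA+C\rho\log(1/\rho)$. Now use \eqref{step} with $y=x_0$ and $r=2\rho$, where $m\le S(2\rho)$.
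\end{proof}

For $u$ bounded near $(x_0,t_0)$, define
\[
u^*(x_0,t_0)=\lim_{\rho\to0}\esssup_{Q_{\rho,1}(x_0,t_0)}u,\qquad u_*(x_0,t_0)=\lim_{\rho\to0}\essinf_{Q_{\rho,1}(x_0,t_0)}u,\qquad\omega=u^*-u_*.
\]
We say that $u$ is continuous at $(x_0,t_0)$ if it is bounded near this point and $\omega(x_0,t_0)=0$. The integrability assumption in the main theorem is thus necessary for continuity. It is automatic when $Q=2$.

\begin{theorem}\label{main}
Let $u$ be a variational solution to the TVF in $\Omega_T$ that belongs to $L^Q$ in a neighbourhood of $(x_0,t_0)\in\Omega_T$. Then $u$ is bounded near this point, and
\begin{equation}\label{identity}
u^*(x_0,t_0)=u(t_0)^\vee(x_0),\qquad u_*(x_0,t_0)=u(t_0)^\wedge(x_0).
\end{equation}
Let $I_\rho=[t_0-h(\rho),t_0+h(\rho)]$, where $h(\rho)\ge0$ and $h(\rho)\log(1/\rho)\to0$ as $\rho\to0$. Then, with a structural constant $C$,
\begin{equation}\label{twosided}
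\frac1C\,\omega(x_0,t_0)\le\liminf_{\rho\to0}\inf_{t\in I_\rho}\Theta(\rho,t)\le\limsup_{\rho\to0}\sup_{t\in I_\rho}\Theta(\rho,t)\le4C_\mu\,\omega(x_0,t_0).
\end{equation}
In particular, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $u$ is continuous at $(x_0,t_0)$;
\item[\rm(b)] $\lim_{\rho\to0}\overline\Theta(\rho)=0$;
\item[\rm(c)] $\liminf_{\rho\to0}\overline\Theta(\rho)=0$;
\item[\rm(d)] $\liminf_{\rho\to0}\Theta(\rho,t_0)=0$;
\item[\rm(e)] $u(t_0)$ has an approximate limit at $x_0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary \ref{bounded} we can fix $M$ and $R$ as in \eqref{standing}. Bounds in a cylinder pass to its slices, so $u(t_0)^\vee(x_0)\le u^*(x_0,t_0)$. If $k>u(t_0)^\vee(x_0)$, then $\fint_{B_{4\rho}}(u(t_0)-k)_+\dd\mu\to0$, because $u(t_0)$ is bounded near $x_0$. Using \eqref{sup} with $s=t_0$ and all $t$ with $|t-t_0|<\rho$, we obtain
\[
u^*(x_0,t_0)-k\le C\fint_{B_{4\rho}}(u(t_0)-k)_+\dd\mu+C\delta(\rho,\rho)\longrightarrow0.
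\]
This proves the first identity in \eqref{identity}. The second follows by considering $-u$.

For small $\rho$ and every $t\in I_\rho$, \eqref{osc} gives
\[
\omega(x_0,t_0)\le C\,\Theta(\rho,t)+C\delta\big(\rho/(4\tau),h(\rho)+\rho\big).
\]
The last term tends to zero, which proves the lower bound in \eqref{twosided}. Let $\theta>\omega(x_0,t_0)$. For small $\rho$ and all $t\in I_\rho$, the oscillation of $u$ in $B_{2\rho}\times(t-\theta\rho,t)$ is at most $\theta$. Lemma \ref{cacc} gives $\Theta(\rho,t)\le4C_\mu\theta$, and the upper bound follows.

The choice $h(\rho)=\rho$ shows that (a), (b) and (c) are equivalent. The choice $h(\rho)=0$ gives the equivalence with (d), and \eqref{identity} gives that with (e).
\end{proof}

The same estimates give rates of continuity, and they bound the size of the set of discontinuities at every time.

\begin{corollary}\label{cor}
Let $u\in L^Q_\loc(\Omega_T)$ be a variational solution.
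\begin{itemize}
\item[\rm(i)] For $(x_0,t_0)\in\Omega_T$ and $0<\alpha<1$, the following conditions, as $\rho\to0$, are equivalent:
\[
\Theta(\rho,t_0)=O(\rho^\alpha),\qquad\essosc_{Q_{\rho,\rho^\alpha}(x_0,t_0)}u=O(\rho^\alpha),\qquad\essosc_{B_\rho}u(t_0)=O(\rho^\alpha).
\]
\item[\rm(ii)] Let $t\in(0,T)$ and $\varepsilon>0$, let $K$ be a compact subset of an open set $U\Subset\Omega$, and put $\Sigma=\{x\in K:\omega(x,t)\ge\varepsilon\}$. Then, for all small $\rho$,
\[
\mu(\{x:\dist(x,\Sigma)<\rho\})\le\frac{C\rho}\varepsilon\|Du(t)\|(U).
\]
\end{itemize}
\end{corollary}

\begin{proof}
(i) For each fixed $c>0$ we have $\delta(\rho,c\rho^{1+\alpha})=o(\rho^\alpha)$. Thus the first condition implies the second by \eqref{osc}, and the second implies the third. Assume the third. By \eqref{sup} there is $A>0$ such that, for small $\rho$ and $h$, the oscillation of $u$ in $B_{2\rho}\times(t_0-h,t_0)$ is at most $A\rho^\alpha+C\delta(2\rho,h)$. With $\theta=2A\rho^\alpha$ and $h=\theta\rho$, this is at most $\theta$ for small $\rho$. Lemma \ref{cacc} gives the first condition.

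(ii) We can choose $M$ and $R$ so that \eqref{standing} holds at $(x,t)$ for all $x\in K$. By \eqref{osc}, for all small $\rho$ we have $\varepsilon\mu(B_\rho(x))\le C\rho\|Du(t)\|(B_\rho(x))$ for every $x\in\Sigma$. Let $\{x_i\}$ be a maximal $2\rho$-separated subset of $\Sigma$. The balls $B_\rho(x_i)$ are disjoint and lie in $U$, and the balls $B_{3\rho}(x_i)$ cover the $\rho$-neighbourhood of $\Sigma$. Sum over $i$ and use doubling.
\end{proof}

In the Euclidean case we can identify the constant. We use three classical facts. If $U$ has least gradient in $\R^N$, then the sets $\{U\ge k\}$ locally minimize perimeter \cite[Theorem 1]{BDG}. If a local perimeter minimizer in $\R^N$ and its complement both have positive measure in every ball centered at the origin, then its perimeter in $B_1(0)$ is at least $\alpha_{N-1}$ \cite[Chapter 5]{Gi1}. For $N\le7$, such a set is a half-space \cite[Chapter 17]{Gi1}.

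\begin{theorem}\label{euclid}
Let $X=\R^N$ with the Euclidean distance and the Lebesgue measure. Let $u$ and $I_\rho$ be as in Theorem \ref{main}, and let $t_\rho\in I_\rho$. Then
\[
\liminf_{\rho\to0}\frac{\|Du(t_\rho)\|(B_\rho(x_0))}{\alpha_{N-1}\rho^{N-1}}\ge\omega(x_0,t_0).
\]
If $N\le7$, then the limit exists and equals $\omega(x_0,t_0)$.
\end{theorem}

\begin{proof}
We write $u^*,u_*,\omega$ for the values at $(x_0,t_0)$. It suffices to prove the claims along a subsequence of an arbitrary sequence $\rho_i\to0$. Consider the solutions
\[
u_i(x,t)=u(x_0+\rho_ix,t_{\rho_i}+\rho_it).
\]
They are uniformly bounded on compact sets for large $i$, and $u_i(0)$ is bounded in $BV_\loc(\R^N)$ by Lemma \ref{cacc}. Passing to a subsequence, $u_i(0)\to U$ in $L^2_\loc(\R^N)$, where $u_*\le U\le u^*$. By Corollary \ref{increments}, $u_i(t)\to U$ in $L^2_\loc(\R^N)$ uniformly for $-1\le t\le0$.

Let $\eta=\zeta^2$ with $\zeta$ a cutoff, let $v\in BV_\loc(\R^N)\cap L^2_\loc(\R^N)$, and let $0<\sigma\le1$. By \eqref{monotone} and \eqref{integrated},
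\[
E_\eta(u_i(0))\le E_\eta(v)+\fint_{-\sigma}^0\int g_\eta|u_i-v|\dd x\dd t-\frac1{2\sigma}\Big[\int\eta(u_i-v)^2\dd x\Big]_{-\sigma}^0+\sigma\int g_\zeta^2\dd x.
\]
Letting $i\to\infty$ and then $\sigma\to0$, we get
\[
E_\eta(U)\le\liminf_{i\to\infty}E_\eta(u_i(0))\le\limsup_{i\to\infty}E_\eta(u_i(0))\le E_\eta(v)+\int g_\eta|U-v|\dd x.
\]
The choice $v=U$ shows that $\|Du_i(0)\|\to\|DU\|$ weakly as Radon measures. If $v-U$ has compact support, we may take $\eta=1$ near this support, and the last term vanishes. Since competitors may be truncated, $U$ has least gradient in $\R^N$.

Apply \eqref{sup} with radius $r\rho_i/4$, $s=t_{\rho_i}$ and $|t-t_0|<\rho_i$. In the limit we obtain, for all $r>0$ and $k\in\R$,
\[
u^*-k\le C\fint_{B_r(0)}(U-k)_+\dd x\quad\text{and}\quad k-u_*\le C\fint_{B_r(0)}(U-k)_-\dd x.
\]
Thus, for $u_*<k<u^*$, the minimizer $\{U\ge k\}$ and its complement have positive measure in every $B_r(0)$. The coarea formula gives $\|DU\|(B_1(0))\ge\alpha_{N-1}\omega$, and the first claim follows by lower semicontinuity.

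If $N\le7$, each of these sets is a half-space whose boundary contains the origin. Hence $\|DU\|(B_r(0))=\alpha_{N-1}r^{N-1}\omega$ for every $r$. In particular $\|DU\|(\partial B_1(0))=0$, and so $\|Du_i(0)\|(B_1(0))\to\alpha_{N-1}\omega$.
\end{proof}

\section{Sharpness}\label{sec:sharp}
The equality in Theorem \ref{euclid} fails for $N\ge8$. The set $\{(x,y)\in\R^4\times\R^4:|x|<|y|\}\times\R^{N-8}$ minimizes perimeter \cite{BDG}, so its characteristic function is a stationary solution. At the origin its oscillation is $1$, whereas the density is $15\pi/32>1$.

The remaining two examples use Proposition \ref{classes}(iii). In both, $\partial_tu\in L^2_\loc$, and \eqref{pairing} reduces to
\begin{equation}\label{pairing2}
E_\eta(u(t))\le-\int u\Div(\eta z)\dd x\quad\text{for almost every }t.
\end{equation}
The first shows that $L^Q$ cannot be replaced by $L^q$ with $q<Q$ in Theorem \ref{main}. It is built from the unbounded solution $(N-1)(1-t)/|x|$ in \cite[Section 2]{DGK}.

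\begin{example}\label{ex:unbounded}
Let $X=\R^N$ with $N=Q\ge3$, and write $x=(x',x_N)$. Choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,3]$, $\chi=0$ on $[6,\infty)$ and $|\chi'|\le\frac23$. Put $f(x)=-\chi'(|x|)|x|^{1-N}$ and
\[
Z(x)=-\frac{\chi(|x|)\,x}{\max\{|x|,|x|^N\}}-e_N\int_0^{x_N}f(x',s)\dd s.
\]
Then $\Div Z=-(N-1)|x|^{-1}\one_{\{|x|<1\}}$, and $Z=0$ for $|x'|\ge6$. The integral vanishes for $|x|\le3$, and $|Z|\le5\cdot3^{1-N}$ for $|x|\ge3$. Thus $|Z|\le1$. For $j\ge1$, let $y_j=2^{-j}e_1$ and $r_j=2^{-Nj}/24$. On $\R^N\times(0,1)$ define
\[
u(x,t)=(N-1)\sum_j\Big(\frac{1-t}{|x-y_j|}-\frac1{r_j}\Big)_+,\qquad z(x,t)=\sum_jZ\Big(\frac{x-y_j}{(1-t)r_j}\Big).
\]
The terms of $z$ have disjoint supports. Hence $|z|\le1$, $\partial_tu=\Div z$ and $z\cdot\nabla u=|\nabla u|$. Uniformly in $t$, we have $\partial_tu(t)\in L^2$ and $u(t)\in W^{1,1}\cap L^q$ for every $1\le q<N$. Integration by parts gives \eqref{pairing2}, so $u$ is a variational solution. It also gives \eqref{varineq} for Lipschitz $\varphi$.

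At $x_0=0$ we have, for every $t$,
\[
\|Du(t)\|(B_\rho)\le C\sum_{2^{-j}\le2\rho}r_j^{N-2}\le C\rho^N.
\]
Thus $\Theta(\rho,t)\le C\rho$ and $\overline\Theta(\rho)\to0$. Nevertheless, $u$ is unbounded in every neighbourhood of $(0,t_0)$, for each $t_0\in(0,1)$.
\end{example}

The last example shows that, in the class of spaces considered here, the lower bound in \eqref{twosided} fails for $h(\rho)=c/\log(1/\rho)$, however small $c>0$ is.

\begin{example}\label{ex:log}
Equip $\R^2$ with the norm $|(x,y)|=|x|+|y|$, so that $g_v=\max\{|\partial_xv|,|\partial_yv|\}$. Let $\Omega=(-1,1)^2$. For $j\ge1$ and $|x|<1$, put
\[
f_j(x)=e^{2^j(x-2)},\qquad F_j=\{(x,y)\in\Omega:f_{j+1}(x)<y<f_j(x)\}.
\]
Note that $f_{j+1}\le f_j/2$ and $0<f_j'=2^jf_j\le1$. In $F_j$ we use the coordinates $(x,\sigma)$, where
\[
y=Y(x,\sigma)=f_{j+1}(x)+\sigma D(x),\qquad D=f_j-f_{j+1},\qquad0<\sigma<1.
\]
Let $b(\sigma)=6\sigma(1-\sigma)$. Put $\kappa=1+b(\sigma)$ in each $F_j$ and $\kappa=1$ elsewhere, and let $\mathrm d\mu=\kappa\dd x\dd y$. As $1\le\kappa\le\frac52$, the assumptions of Section \ref{sec:prelim} hold with $Q=2$.

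The solution fills the regions $F_j$ one after another. Let $T=20$, $t_0=10$, $a_j=2^j/10$ and $s_j=10-20\cdot2^{-j}$, so that $s_1=0$ and $s_{j+1}-s_j=1/a_j$. Define
\[
u(t)=\one_{\{y>f_j\}}+a_j(t-s_j)\one_{F_j}\quad\text{for }s_j\le t\le s_{j+1}.
\]
Set $u(t_0)=\one_{\{y>0\}}$, and $u(t)=u(20-t)$ for $t>t_0$. Since $\sum_ja_j\mu(F_j)<\infty$, we have $\partial_tu\in L^2(\Omega_T)$.

To construct $z$, let $P=2^{-j}f_j-2^{-j-1}f_{j+1}$ and $\beta(\sigma)=\sigma(1-\sigma)(1-2\sigma)$. Then $P'=D$, $0\le P\le2^{1-j}D$, $\beta'=1-b$ and $|\beta|\le b/6$. Let $\xi_j=0$ outside $F_j$, and
\[
\xi_j=\frac{2a_jPb}D\,(1,\partial_xY)+(0,a_jD\beta)\quad\text{in }F_j.
\]
This field is Lipschitz in $\Omega$, because it vanishes at $\sigma=0$ and $\sigma=1$. For functions $A,B$ of $(x,\sigma)$, the divergence of $\frac AD(1,\partial_xY)+(0,B)$ is $(\partial_xA+\partial_\sigma B)/D$. Using also $0\le\partial_xY\le1$, we find that in $F_j$
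\[
\Div\xi_j=a_j(2b+1-b)=a_j\kappa\quad\text{and}\quad|\xi_j|\le\Big(\frac45+\frac1{60}\Big)b\le b.
\]
Let $z=(0,1)+\xi_j$ when $s_j<t<s_{j+1}$, and $z=(0,1)-\xi_j$ when $s_j<20-t<s_{j+1}$. Then $|z|\le\kappa$ and $\kappa\,\partial_tu=\Div z$.

To check \eqref{pairing2} at such a time, let $m$ be the value of $u(t)$ in $F_j$, let $H(r)=\min\{r_+,1\}$, and put
\[
v_i=(1-m)H(i(y-f_j))+mH(1+i(y-f_{j+1})).
\]
Then $v_i\to u(t)$ in $L^2(\Omega)$. The gradient of $v_i$ is concentrated on two strips of height $1/i$ adjacent to $F_j$. On these strips $z\cdot\nabla v_i=\partial_yv_i=g_{v_i}$, and $\kappa\to1$ uniformly as $i\to\infty$. Hence $\|Du(t)\|(\Omega)\le2$ and
\[
E_\eta(u(t))\le\liminf_{i\to\infty}\int\eta g_{v_i}\dd\mu=\lim_{i\to\infty}\int\eta\,z\cdot\nabla v_i\dd x\dd y=-\int u\Div(\eta z)\dd x\dd y.
\]
Thus $u$ is a bounded variational solution, and $\omega(x_0,t_0)=1$ at $x_0=(0,0)$.

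Given $\rho\le e^{-6}$, choose $j$ with $3\cdot2^j\le\log(1/\rho)<6\cdot2^j$. Then $B_\rho$ lies below the graph of $f_j$, and $u(t)=0$ in $B_\rho$ whenever $|t-t_0|\ge20\cdot2^{-j}$. Consequently
\[
\Theta(\rho,t)=0\quad\text{whenever}\quad|t-t_0|\ge\frac{120}{\log(1/\rho)}.
\]
Replacing $u$ by $\lambda u(\cdot,t/\lambda)$ turns the oscillation into $\lambda$ and the constant $120$ into $120\lambda$. Note also that $\partial_tu$ is unbounded in every neighbourhood of $(x_0,t_0)$.
\end{example}

\end{document}
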